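\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma,problem,corollary}

\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\nx}[1]{\,\overrightarrow{#1}}
\newcommand{\pv}[1]{\,\overleftarrow{#1}}
\DeclareMathOperator{\tw}{tw}

\title{Induced minors and the undecidability of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that no algorithm decides, given a finite set of graphs $\Fc$, whether the graphs of girth at least five with no induced minor in $\Fc$ have bounded treewidth. The same holds for pathwidth, clique-width, and tree-independence number. Consequently, the obstructions to bounded treewidth in sparse graphs have no effective classification up to induced minors, even by an infinite list of families. On the positive side, we prove that a (theta, triangle)-free graph covered by a bounded number of induced paths has bounded treewidth. It follows that one can decide whether a given graph is an induced minor of some (theta, triangle)-free graph, which answers a question of Carter and Trotignon.
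\end{abstract}

\section{Introduction}

All graphs considered here are finite, with no loops or parallel edges. The search for an induced analog of the grid theorem is largely an attempt to solve the following problem:

\begin{problem}\label{prob:tw}
Given a class of graphs defined by finitely many forbidden structures, does it have bounded treewidth?
\end{problem}

The structures may be subgraphs, minors, or topological minors, induced or not. Recall that an \textit{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges. More generally, the structures may be the \textit{pathographs} of Carter and Trotignon~\cite{ct}, which encode all six of these relations.

In the main cases where Problem~\ref{prob:tw} has been solved, the answer is a short criterion:
\begin{itemize}
    \item Forbidding a set of minors bounds the treewidth if and only if the set contains a planar graph. This is the grid theorem of Robertson and Seymour~\cite{rs}.
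    \item Forbidding finitely many induced subgraphs bounds the treewidth if and only if they include a complete graph, a complete bipartite graph, a forest with at most three leaves in each component, and the line graph of such a forest. This is due to Lozin and Razgon~\cite{lr}.
    \item Forbidding a planar induced minor bounds the treewidth of graphs that exclude a fixed minor~\cite{aakst}, and of graphs of bounded degree~\cite{korhonen}.
\end{itemize}

The natural next case is that of forbidden induced minors in \textit{weakly sparse} classes, meaning classes that exclude some $K_{t,t}$ as a subgraph. Here there are further obstructions, such as layered wheels~\cite{st} and occultations~\cite{bonamy,tw9}. Nevertheless, Chudnovsky, Hajebi, and Spirkl~\cite{tw16,tw18} have described the unavoidable induced subgraphs of graphs of large pathwidth. Using this description, Bonnet, Duhamel, and Hickingbotham~\cite{bdh} determined the forests whose exclusion as an induced minor bounds the pathwidth of weakly sparse classes.

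Two negative results are close to ours. Alecu, Bonnet, Bureo Villafana, and Trotignon~\cite{abbt} showed that for every graph $H$, some hereditary class of unbounded treewidth has bounded treewidth once $H$ is forbidden as an induced subgraph. This concerns arbitrary hereditary classes, and leaves room for a criterion covering the finitely described ones. Carter and Trotignon~\cite{ct}, whose first motivating example is treewidth, showed that it is undecidable whether a pathograph has a realization avoiding finitely many given induced subgraphs. Their classes are ones for which Problem~\ref{prob:tw} is decidable, by the second item above.

We show that Problem~\ref{prob:tw} is undecidable. In Section~\ref{sec:undecidable}, we prove:

\begin{restatable}{theorem}{gapthm}\label{thm:gap}
From a nonempty finite set $T$ of Wang tiles, one can compute a finite set of graphs $\Fc_T$ such that:
\begin{enumerate}
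    \item If $T$ tiles the plane, then for every $g$, the graphs of girth at least $g$ with no induced minor in $\Fc_T$ have unbounded treewidth.
    \item If $T$ does not tile the plane, then for every $t$, the graphs with no $K_{t,t}$ subgraph and no induced minor in $\Fc_T$ have bounded pathwidth.
\end{enumerate}
Moreover, every member of $\Fc_T$ becomes a disjoint union of paths after deleting at most $17$ vertices.
\end{restatable}

Let $\Cc(\Fc)$ be the class of graphs of girth at least five with no induced minor in $\Fc$. Following~\cite{tw7}, a class is \textit{clean} if, for every $t$, each member of sufficiently large treewidth has an induced subgraph that is $K_t$, $K_{t,t}$, a subdivision of the $t\times t$ wall, or the line graph of such a subdivision.

\begin{corollary}\label{cor:undecidable}
Given a finite set of graphs $\Fc$, it is undecidable:
\begin{enumerate}
    \item whether $\Cc(\Fc)$ has bounded treewidth, and likewise for pathwidth, clique-width, and tree-independence number;
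    \item whether the class of all graphs with no induced minor in $\Fc$ is clean.
\end{enumerate}
Problem~\ref{prob:tw} is equivalent to the halting problem, and the maximum treewidth in $\Cc(\Fc)$, when finite, is not bounded by any computable function of $\Fc$.
\end{corollary}

Each criterion above comes from a list of obstructions, such as the walls: a class has unbounded treewidth exactly when it contains a family on the list. Theorem~\ref{thm:gap} rules out such a list for induced minors, even an infinite one.

\begin{corollary}\label{cor:nolist}
There is no finite or infinite sequence $\Oc_1,\Oc_2,\dots$ of weakly sparse classes of unbounded treewidth such that:
\begin{enumerate}
    \item given $i$ and $H$, it is decidable whether $H$ is an induced minor of a member of $\Oc_i$; and
    \item whenever $\Fc$ is finite and $\Cc(\Fc)$ has unbounded treewidth, there is an $i$ such that no member of $\Oc_i$ has an induced minor in $\Fc$.
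\end{enumerate}
\end{corollary}

\subsection{A decidable case}

A \textit{theta} is a subdivision of $K_{2,3}$, and a graph is \textit{(theta, triangle)-free} if it has no induced theta and no triangle. These graphs contain every complete graph as an induced minor~\cite{st}, but never $K_{3,4}$~\cite{chktw}. Carter and Trotignon left open whether the following problem, one of those that motivated pathographs, is decidable:

\begin{problem}[{\cite[Problem 1.2]{ct}}]\label{prob:ttf}
Decide whether an input graph $H$ is an induced minor of some (theta, triangle)-free graph.
\end{problem}

In Section~\ref{sec:ttf}, we prove:

\begin{restatable}{theorem}{paththm}\label{thm:path}
There is a computable nondecreasing function $f$ such that $\tw(G)\le f(\tw(G\setminus P))$ for every (theta, triangle)-free graph $G$ and every induced path $P$ of $G$.
\end{restatable}

This implies:

\begin{corollary}\label{cor:ttf}
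Problem~\ref{prob:ttf} is decidable. More generally, let $S$ and $S'$ be classes given by finitely many forbidden pathographs, where all members of $S$ are (theta, triangle)-free. Then it is decidable whether $S\subseteq S'$.
\end{corollary}

\section{Constellations and words}\label{sec:defs}

\subsection{Definitions}

We write $[k]=\{1,\dots,k\}$. Two disjoint sets of vertices are \textit{adjacent} if some edge joins them, and \textit{anticomplete} otherwise. A \textit{model} of $H$ in $G$ is a family of disjoint nonempty connected sets $(B_v)_{v\in V(H)}$, called \textit{branch sets}, such that $B_u$ and $B_v$ are adjacent exactly when $uv\in E(H)$. Such a model exists if and only if $H$ is an induced minor of $G$.

We need only three facts about pathographs, all from~\cite{ct}. Forbidding a pathograph means forbidding all of its \textit{realizations} as induced subgraphs. Every realization is the union of a number of induced paths bounded by the size of the pathograph. Finally, containing a realization is expressed by a monadic second-order sentence computable from the pathograph. We combine these facts with the following:

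\begin{theorem}[Courcelle~\cite{courcelle}]\label{thm:courcelle}
Given $k$ and a monadic second-order sentence, it is decidable whether some graph of treewidth at most $k$ satisfies the sentence.
\end{theorem}

A \textit{$(k,l)$-constellation} is a graph with a stable set of $k$ vertices, which we call \textit{hubs}, whose deletion leaves $l$ components, each a path adjacent to every hub. It is \textit{$2$-ample} if neighbors of distinct hubs are always distinct and nonadjacent. We use the following weak form of~\cite[Theorem 2.1]{tw18}.

\begin{theorem}[Chudnovsky, Hajebi, and Spirkl]\label{thm:chs}
For all $\rho,k,l$, every graph of sufficiently large pathwidth has an induced subgraph that is $K_{\rho+1}$, $K_{\rho,\rho}$, a subdivision of the complete binary tree of radius $2\rho$, the line graph of such a subdivision, or a $2$-ample $(k,l)$-constellation.
\end{theorem}

Let $A$ be a finite linearly ordered set of \textit{letters}. A \textit{trace} over $A$ is a finite sequence of subsets of $A$, called its \textit{entries}. We use three operations on traces:
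\begin{itemize}
    \item A \textit{factor} is a subsequence of consecutive entries.
    \item The \textit{restriction} to $A'\subseteq A$ is obtained by intersecting every entry with $A'$.
    \item A \textit{coarsening} is obtained by cutting the trace into nonempty factors, called \textit{parts}, and replacing each part by the union of its entries.
\end{itemize}
If $A$ is a set of vertices, the trace on $A$ of a path $v_1\cdots v_n$ disjoint from $A$ is $(N(v_1)\cap A,\dots,N(v_n)\cap A)$.

A \textit{word} is a trace whose entries have size at most one; we write $a$ for the entry $\{a\}$. A word is \textit{full} if every letter occurs. It is \textit{interrupted} if, for all letters $a<b<c$, there is a $c$ between every occurrence of $a$ and every occurrence of $b$. Being interrupted is preserved by taking factors, restrictions, and reversals.

An \textit{interrupted constellation} is a $(k,1)$-constellation, with ordered hubs and a chosen direction of its path, in which the trace of the path on the hubs is an interrupted word. We call this trace the word of the constellation. In the terminology of~\cite{tw16}, these are the ample interrupted constellations with one path.

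\subsection{Basic properties}

\begin{lemma}\label{lem:words}
Let $w$ be a full interrupted word over $A$.
\begin{enumerate}
    \item If $|A|>q+1$, there are $q+1$ positions of $w$ such that each of the $q$ factors strictly between consecutive ones contains all letters other than the $q+1$ smallest.
    \item For all letters $i<j$, some factor of $w$ has exactly the letters $\{i\}\cup\{\ell\mid \ell\ge j\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose one occurrence of each of the $q+1$ smallest letters. For (2), take a shortest factor containing $i$ and $j$. These two letters occur only at its ends, and it contains every letter larger than $j$. It contains no letter $\ell<j$ other than $i$, since there would be a $j$ between $\ell$ and $i$.
\end{proof}

The next observations are essentially in~\cite[Section 4]{tw16}.

\begin{lemma}\label{lem:hubs}
In an interrupted constellation with path $P$:
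\begin{enumerate}
    \item A subpath of $P$ adjacent to two hubs is adjacent to every hub larger than both.
    \item A connected set containing at least two hubs is adjacent to every hub larger than all of its hubs.
    \item Of two anticomplete connected sets, one contains at most one hub.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is the definition. For the second, apply the first to the interior of a shortest path in the set joining two hubs. For the third, suppose both sets contain two hubs. The largest hub in their union lies in one of them, and is adjacent to the other by (2).
\end{proof}

\section{The general bounded treewidth problem}\label{sec:undecidable}

This section is devoted to our main result:

\gapthm*

A set $T$ of \textit{Wang tiles} comes with two binary relations, horizontal and vertical compatibility. A \textit{tiling} of a subset of $\mathbb Z^2$ is a map $\phi$ from it to $T$ such that each pair $(\phi(i,j),\phi(i+1,j))$ is horizontally compatible and each pair $(\phi(i,j),\phi(i,j+1))$ is vertically compatible. By compactness, $T$ tiles the plane if and only if it tiles every finite square. Hence the sets that do not tile the plane can be enumerated, and Berger~\cite{berger} reduced the halting problem to recognizing them. Wang tiles were used for hereditary classes by Braunfeld~\cite{braunfeld}, and we follow~\cite{ct} in attaching tiles to pairs of vertices.

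The difficulty is that a constellation still has large treewidth after most of its hubs are deleted. So whatever we encode must remain valid on \emph{every} subset of the hubs, while a tiling does not remain valid when rows are deleted. We proceed in three stages. First we replace tilings by \textit{histories}, which do survive deletion; this is similar in spirit to undecidability proofs for lossy machines~\cite{mayr}. Next we encode histories in interrupted words. Finally we detect errors in the encoding by finitely many induced minors.

Fix $T$, an integer $r$ with $2^r\ge 3|T|$, and a surjection $\{0,1\}^r\to\{0,1,2\}\times T$.

\subsection{Histories}

Let $K$ be a finite linearly ordered set. A \textit{table} $\theta$ on $K$ assigns a string $\theta(b,c)\in\{0,1\}^r$ to each pair $b<c$ in $K$. Through our surjection, this string determines a \textit{status} $\sigma(b,c)\in\{0,1,2\}$ and a tile $\tau(b,c)\in T$. Informally, status 1 declares that $c$ is currently the successor of $b$, while statuses 0 and 2 mean ``not yet tried'' and ``already tried''.

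A \textit{history} on $K$ is a sequence of tables $\theta_1,\dots,\theta_n$, with statuses $\sigma_i$ and tiles $\tau_i$, such that for all $b<c<d$ in $K$:
\begin{enumerate}[label=(H\arabic*)]
    \item $\sigma_1(b,c)=0$ and $\sigma_n(b,c)=2$.
    \item For every $i<n$:
    \begin{itemize}
        \item if $\sigma_i(b,c)=0$ and $\sigma_{i+1}(b,c)\ne 0$, then $\sigma_{i+1}(b,c)=1$ and $\sigma_{i+1}(c,d)=0$;
        \item if $\sigma_i(b,c)=1$ and $\sigma_{i+1}(b,c)=2$, then $\sigma_i(c,d)=2$.
    \end{itemize}
    \item For every $i$:
    \begin{itemize}
        \item if $\sigma_i(b,c)=1$, then $(\tau_i(b,d),\tau_i(c,d))$ is horizontally compatible;
        \item if $\sigma_i(c,d)=1$, then $(\tau_i(b,c),\tau_i(b,d))$ is vertically compatible.
    \end{itemize}
\end{enumerate}
A history on $K$ restricts to a history on every subset of $K$.

\begin{lemma}\label{lem:history}
If $T$ tiles the plane, then for every $k$ there is a history on $[k]$ whose last table has all statuses equal to $2$. Otherwise, there is a $k_0\ge 3$ such that there is no history on $[k_0]$.
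\end{lemma}
\begin{proof}
Let $\phi$ be a tiling of the plane. By \textit{row $b$} we mean the pairs $(b,c)$ with $c>b$. The procedure $\mathrm{Visit}(b)$ does the following for $c=b+1,\dots,k$ in turn:
\begin{itemize}
    \item in one step, give $(b,c)$ status 1 and give all of row $c$ status 0;
    \item run $\mathrm{Visit}(c)$;
    \item in one step, give $(b,c)$ status 2.
\end{itemize}
Start with all statuses 0 and run $\mathrm{Visit}(1)$, recording the statuses initially and after every step. Whenever $\mathrm{Visit}(c)$ returns, all of row $c$ has status 2. This gives (H2). Every row is visited, and every reset of a row is followed by a visit to it, so all final statuses are 2. This gives (H1).

At any time, the pairs of status 1 are $(b_0,b_1),\dots,(b_{p-1},b_p)$ for some $b_0<\dots<b_p$, with $p\ge 0$. Put $h(b_j)=j$, and put $h=0$ elsewhere. Giving each pair $(b,c)$ the tile $\phi(h(b),h(c))$ at this time ensures (H3).

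For the second assertion, suppose there is a history on $[k]$ with $k=2p+1\ge 3$. Let $b\le k-2$, and suppose that $(b,b+1)$ has status 0 at the start of some time interval and status 2 at its end. Choose a minimal subinterval $[i,j]$ with this property. Then $(b,b+1)$ has status 1 throughout $[i+1,j-1]$. By (H2), this interval is nonempty, and $(b+1,b+2)$ has status 0 at its start and status 2 at its end.

By (H1), we can apply this argument to $b=1,2,\dots,k-2$ in turn. The intervals are nested, so at some time $i$ all pairs $(b,b+1)$ with $b\le k-2$ have status 1. By (H3), the tiles $\tau_i(b,d)$ with $1\le b\le p<d\le 2p$ tile a $p\times p$ square. If $T$ does not tile the plane, this is impossible for large $p$.
\end{proof}

\subsection{Encoding histories in words}

We read tables from a trace by jumping between letters, in the manner of the rankers of~\cite{wi}. For a position $x$ and a letter $b$, let $x\nx{b}$ be the first position after $x$ whose entry contains $b$. This \textit{move} is defined only if that position exists and its entry is exactly $\{b\}$. Define $x\pv{b}$ symmetrically, using the last such position before $x$. Moves are composed from left to right.

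Let $a<b<c<y<z$ be letters, and let $x$ be a position with entry $\{a\}$. For $j\in[r]$, put
\[ v=x\nx{b}\big(\nx{z}\nx{b}\big)^j\pv{c}\pv{z}. \]
The $j$th bit of the string \textit{read at $x$} for the pair $(b,c)$ is 1 if $v\pv{c}$ comes after $v\pv{y}$, and 0 otherwise. Thus, once $y$ and $z$ are fixed, we read at $x$ a table on any set of letters strictly between $a$ and $y$, provided that the moves are defined.

A \textit{fault} in a trace consists of letters $o<a<b<c<d<y<z$ and a position $x$ such that, in the restriction to these seven letters, one of the following holds, with all the moves it requires defined:
\begin{enumerate}[label=(F\arabic*)]
    \item The entry at $x$ is $\{o\}$, and the status of $(b,c)$ read at $x\nx{a}$ is not 0.
    \item The entry at $x$ is $\{o\}$, and the status of $(b,c)$ read at $x\pv{a}$ is not 2.
    \item The entry at $x$ is $\{a\}$, and the tables on $\{b,c,d\}$ read at $x$ and at $x\nx{z}\nx{a}$, taken as consecutive tables, violate (H2).
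    \item The entry at $x$ is $\{a\}$, and the table on $\{b,c,d\}$ read at $x$ violates (H3).
\end{enumerate}
Checking a fault takes fewer than $\lambda=3+6r(2r+5)$ moves, so it visits at most $\lambda$ positions. A fault in a factor is also a fault in the whole trace.

\begin{lemma}\label{lem:coarse}
Let $u'$ be a coarsening of a trace $u$.
\begin{enumerate}
    \item If $u'$ has a fault, then $u$ has a fault with the same letters.
    \item If $u$ has a fault and each position it visits is a part on its own, then $u'$ has a fault with the same letters.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict both traces to the seven letters. Statement (2) is immediate. For (1), start in $u$ at a nonempty entry of the part where the fault of $u'$ starts. We claim that each move in $u$ is defined and ends in the part reached by the corresponding move in $u'$. Indeed, every move in a fault seeks a letter different from the one at the current position. So the letter sought occurs neither in the current part nor in the parts that are skipped, and it is the only letter of the part reached. The claim follows by induction. Two positions that we compare carry different letters, so they lie in different parts. Hence we read the same bits in $u$ as in $u'$.
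\end{proof}

\begin{lemma}\label{lem:faulty}
If $T$ does not tile the plane, then there is a $k_1\ge 14$ such that every full interrupted word on $k_1$ letters has a fault.
\end{lemma}
\begin{proof}
Take $k_0$ from Lemma~\ref{lem:history}. Let the alphabet consist, in increasing order, of $2\lambda+4$ initial letters, letters $o$ and $a$, a set $K$ of $k_0$ letters, and letters $y$ and $z$. By Lemma~\ref{lem:words}(1), a full interrupted word has disjoint factors $J_1,\dots,J_{2\lambda+3}$, in this order, each containing all the non-initial letters. Choose occurrences $p\in J_{\lambda+1}$ and $p'\in J_{\lambda+3}$ of $o$. There is an $a$ between them. Also, every sequence of at most $\lambda$ moves to non-initial letters that starts in $[p,p']$ is defined.

Put $x_1=p\nx{a}$ and $x_{i+1}=x_i\nx{z}\nx{a}$, and let $x_n$ be the last of these positions before $p'$. There is no $z$ between $x_n$ and $p'\pv{a}$. Since the word is interrupted, there is no letter of $K$ between them either, so the same table on $K$ is read at both. If the word had no fault, the tables on $K$ read at $x_1,\dots,x_n$ would therefore form a history, contrary to the choice of $k_0$.
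\end{proof}

\begin{lemma}\label{lem:honest}
If $T$ tiles the plane, then for every $k$ there is a full interrupted word over $[k]$ with no fault.
\end{lemma}
\begin{proof}
Let $\theta_1,\dots,\theta_n$ be the history on $[k]$ from Lemma~\ref{lem:history}. By repeating the last table, we may assume $n\ge r$. For each table $\theta$ on $[k]$ and each $\beta\in\{0,1\}^k$, let $W_{k+1}(\theta,\beta)$ be the empty word, and for $a=k,\dots,1$ define the concatenation
\[ W_a(\theta,\beta)=W_{a+1}(\theta,0)\cdot\prod_{i=1}^n\big(a\,W_{a+1}(\theta_i,\beta_i)\big)\cdot S\cdot a\,W_{a+1}(\theta_n,\beta), \]
where:
\begin{itemize}
    \item $\beta_i(c)$ is the $i$th bit of $\theta(a,c)$ if $i\le r$ and $c>a$, and is 0 otherwise;
    \item $S$ is empty if $\beta(a)=0$, and $S=\prod_{\ell=a+1}^k\big(a\,W_\ell(\theta_n,0)\big)$ if $\beta(a)=1$.
\end{itemize}
Informally, $\theta$ is stored at the left end of the word and $\beta$ at the right end. The factor $S$ stores one bit in a form that can be read with any choice of $y$ and $z$.

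Let $w=W_1(\theta_n,0)$, and call the copies of words $W_a(\cdot,\cdot)$ that arise in expanding $w$ its \textit{$a$-blocks}. The following facts are immediate by induction:
\begin{itemize}
    \item An $a$-block contains exactly the letters $a,\dots,k$.
    \item Every occurrence of $a$ lies in an $a$-block, and has all larger letters on both sides of it within that block.
    \item For $b\ge a$, the block $W_a(\theta,\beta)$ begins with a block $W_b(\theta,\cdot)$ and ends with a block $W_b(\cdot,\beta)$.
\end{itemize}
So $w$ is full. It is interrupted because, for $a<b$, an occurrence of $a$ lies outside the $b$-block of any given occurrence of $b$.

We claim that if $x$ is the $i$th occurrence of $a$ in an $a$-block and $a<b<c<y<z$, then the string read at $x$ for $(b,c)$ is $\theta(b,c)$, where $\theta=\theta_{\min(i,n)}$.

By the defining formula, $x\nx{b}$ is the first $b$ of a block $W_\ell(\theta,\cdot)$ with $\ell\le b$, and hence the first $b$ of a block $W_b(\theta,\cdot)$. For $j\in[r]$, the moves $(\nx{z}\nx{b})^j$ lead to the $(j+1)$st $b$ of this block. That position is immediately preceded by a block $W_{b+1}(\cdot,\beta')$, where $\beta'(c)$ is the $j$th bit of $\theta(b,c)$. So the move $\pv{c}$ leads to the last $c$ of a block $W_c(\cdot,\beta')$. Let $v$ be the last $z$ before this $c$. There are two cases:
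\begin{itemize}
    \item If $\beta'(c)=0$, then $v$ is the last $z$ of a $(c+1)$-block. This block contains a $y$ before $v$ and contains no $c$, so we read 0.
    \item If $\beta'(c)=1$, then $v$ lies in the term $c\,W_z(\theta_n,0)$ of $S$. This term contains no $y$, although an earlier term does, so we read 1.
\end{itemize}
This proves the claim.

The claim excludes (F4). If $i<n$, then $x\nx{z}\nx{a}$ is the $(i+1)$st $a$ of the same block; if $i\ge n$, all statuses read at $x$ are 2, and (H2) imposes nothing. This excludes (F3). Finally, a letter $o<a$ lies in no $a$-block. So the next $a$ is the first of its block and the previous $a$ is the last of its block, which excludes (F1) and (F2).
\end{proof}

\subsection{Forcing interrupted constellations}

A \textit{frame} is a graph with distinguished vertices $h_1,\dots,h_m$, called \textit{roots}, such that:
\begin{itemize}
    \item every root is nonadjacent to some other root;
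    \item deleting the roots leaves six components, called \textit{strands}, each of which is a path;
    \item every root has a \textit{private neighbor} in every strand, that is, a neighbor adjacent to no other root.
\end{itemize}
Given a model of a frame in a constellation, the \textit{hubs of a strand} are the hubs in the branch sets of its vertices.

\begin{lemma}\label{lem:frame}
In every model of a frame in an interrupted constellation, at most one strand has two or more hubs, and the branch set of every root contains a hub.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:hubs}(3). Let $P$ be the path of the constellation, and suppose $h$ is a root such that $B_h$ contains no hub. Then $B_h$ is a subpath of $P$, so edges of $P$ join it to the branch sets of at most two strands. In every other strand, the branch set of a private neighbor of $h$ contains a hub adjacent to $B_h$. If there were two such roots, at least two strands would have two hubs each. So $h$ is the only one.

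We can now choose two strands $R$ and $R'$ with exactly one hub each, say $s<s'$ respectively, where each of these hubs is adjacent to $B_h$ and lies in the branch set of a private neighbor of $h$. Let $h'$ be another root nonadjacent to $h$. By Lemma~\ref{lem:hubs}(1), $B_h$ is adjacent to every hub larger than $s'$. So the hubs in $B_{h'}$, of which there is at least one, are all smaller than $s'$.

The union of $B_{h'}$ and the branch sets of $R$ is thus a connected set with at least two hubs, all smaller than $s'$. By Lemma~\ref{lem:hubs}(2), it is adjacent to $s'$. But $s'$ lies in the branch set of a vertex adjacent neither to $h'$ nor to $R$, a contradiction.
\end{proof}

Let $\Mc$ be the finite set of frames with four roots inducing two disjoint edges, and with at most seven vertices in each strand. Let $Y_0$ be the tree obtained from two disjoint copies of $K_{1,3}$ by joining a leaf of one to a leaf of the other, and let $Y$ be the disjoint union of two copies of $Y_0$.

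\begin{lemma}\label{lem:force}
No interrupted constellation has an induced minor in $\{Y\}\cup\Mc$. Conversely, for all $t$ and $k$, every graph of sufficiently large pathwidth with no $K_{t,t}$ subgraph and no induced minor in $\{Y\}\cup\Mc$ contains an interrupted constellation with $k$ hubs as an induced subgraph.
\end{lemma}
\begin{proof}
Deleting one vertex of $Y_0$ never leaves a disjoint union of paths, so every model of $Y_0$ in a constellation uses at least two hubs. Hence Lemma~\ref{lem:hubs}(3) excludes $Y$. By Lemma~\ref{lem:frame}, the two edges between the roots of a member of $\Mc$ would also give anticomplete connected sets with at least two hubs each. This proves the first assertion.

For the converse, choose $\rho\ge 2t$ so large that all subdivisions of the complete binary tree of radius $2\rho$, and their line graphs, contain the forest $Y$ as an induced minor. By Theorem~\ref{thm:chs}, our graph contains an induced $2$-ample $(k+3,7)$-constellation. Let $P$ be one of its paths. For a set $A$ of at least four hubs, let $\Gamma_A$ be the graph on $A$ in which distinct hubs $s,s'$ are adjacent if some subpath of $P$ joins a neighbor of $s$ to a neighbor of $s'$ and has no internal vertex adjacent to $A$. This graph is connected.

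Suppose $\Gamma_A$ has disjoint edges $s_1s_2$ and $s_3s_4$. By $2$-ampleness, the two corresponding subpaths are anticomplete, and each is adjacent to only its own two hubs of $A$. Contract them into $s_1$ and $s_3$, respectively. On each of the other six paths, choose a neighbor of each $s_i$, keep the shortest subpath containing these four vertices, and contract each nonempty gap between them to a vertex. After deleting everything else, we have a member of $\Mc$, a contradiction.

So $\Gamma_A$ is a star. Its center therefore has a neighbor on $P$ between any two neighbors of distinct other hubs of $A$. Starting with all $k+3$ hubs, remove the center from $A$ and repeat, $k$ times in all. Order the removed hubs so that earlier ones are larger. Together with $P$, they induce an interrupted constellation.
\end{proof}

\subsection{Detecting faults by induced minors}

Call a trace over $[17]$ \textit{bad} if:
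\begin{enumerate}[label=(B\arabic*)]
    \item both it and its reversal have a fault with letters in $\{3,\dots,16\}$;
    \item every singleton $\{i\}$, $i\in[17]$, is an entry;
    \item for all $i\in\{1,2\}$ and $j\in\{3,\dots,17\}$, the entries of some factor have union $\{i\}\cup\{j,\dots,17\}$.
\end{enumerate}
The role of (B3) is to record the order of the letters. Let $\Bc_T$ be the set of frames with 17 pairwise nonadjacent roots in which every strand has at most $8\lambda+194$ vertices and contains two disjoint subpaths whose interiors have bad traces on the roots. Here we identify $h_i$ with $i$. The set $\Bc_T$ is finite and computable from $T$.

\begin{lemma}\label{lem:sound}
If an interrupted constellation has an induced minor in $\Bc_T$, then its word has a fault.
\end{lemma}
\begin{proof}
Let $P$ be the path of the constellation, and fix a model. By Lemma~\ref{lem:frame}, each $B_{h_i}$ contains a hub. Let $s_i$ be its largest hub, and let $s^*$ be the largest of $s_1,\dots,s_{17}$. The roots are pairwise nonadjacent, so by Lemma~\ref{lem:hubs}(2), $s_i$ is the only hub in $B_{h_i}$ unless $s_i=s^*$.

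Some strand has at most one hub. So it contains a subpath $Q$ whose interior has a bad trace $u$ and whose branch sets contain no hub. These branch sets are consecutive subpaths of $P$. For an internal vertex $v$ of $Q$, both edges of $P$ leaving $B_v$ go to branch sets of $Q$. Therefore:
\begin{equation}\tag{$*$}
\text{$v$ is adjacent to $h_i$ if and only if $B_v$ is adjacent to a hub in $B_{h_i}$.}
\end{equation}

Consider a factor of $u$ with union $U=\{i\}\cup\{j,\dots,17\}$ as in (B3), and let $J$ be the corresponding subpath of $P$. By ($*$), $J$ is adjacent to two distinct hubs that are at most $s^*$, so it is adjacent to $s^*$. Using ($*$) again, $U$ is exactly the set of $\ell$ such that $J$ is adjacent to $s_\ell$. By Lemma~\ref{lem:hubs}(1), $U$ thus contains the indices of the $|U|-1=18-j$ largest of $s_1,\dots,s_{17}$. This holds for both $i=1$ and $i=2$, so these indices are $j,\dots,17$. As $j$ was arbitrary,
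\[ s_3<s_4<\dots<s_{17}=s^*. \]

Now restrict to the letters $3,\dots,16$, and identify each such $i$ with $s_i$. By ($*$), either $u$ or its reversal becomes a coarsening of a factor of the trace of $P$ on these hubs. We conclude by (B1) and Lemma~\ref{lem:coarse}(1).
\end{proof}

\begin{lemma}\label{lem:complete}
If $T$ does not tile the plane, then there is a $k_2$ such that every interrupted constellation with $k_2$ hubs has an induced minor in $\Bc_T$.
\end{lemma}
\begin{proof}
Take $k_1$ from Lemma~\ref{lem:faulty}, and put $q=24\binom{k_1}{14}$ and $k_2=q+k_1+4$. Let $A$ be the set of the $k_1+3$ largest hubs. Let $A'$ be obtained from $A$ by removing its two smallest elements and its largest element.

Lemma~\ref{lem:words}(1) gives $q$ disjoint subpaths of the path, each adjacent to every hub in $A$. The trace of each on $A'$ is a full interrupted word, and so is its reversal. By Lemma~\ref{lem:faulty} both have a fault; choose 14 hubs of $A'$ that include the letters of these two faults. Some 24 subpaths receive the same choice. Keep every other one of them, and call these $J_1,\dots,J_{12}$ in order. Our roots are the 14 chosen hubs and the three hubs of $A\setminus A'$, in increasing order.

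The trace of each $J_p$ on the roots is bad, where (B3) follows from Lemma~\ref{lem:words}(2). Mark the at most $2\lambda$ positions visited by its two faults, 17 positions witnessing (B2), and 30 factors witnessing (B3). Cut $J_p$ at both ends of everything marked, and contract each of the at most $4\lambda+95$ parts to a vertex. By Lemma~\ref{lem:coarse}(2), the trace is still bad.

For $p\in[6]$, form a strand from the contracted paths $J_{2p-1}$ and $J_{2p}$, the vertex just before $J_{2p-1}$, the vertex just after $J_{2p}$, and the subpath between $J_{2p-1}$ and $J_{2p}$ contracted to two vertices. The strands are pairwise anticomplete, since a discarded subpath lies between any two. Each has at most $8\lambda+194$ vertices, and (B2) provides the private neighbors. Deleting everything but the roots and strands leaves a member of $\Bc_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
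Let $\Fc_T=\{Y\}\cup\Mc\cup\Bc_T$. Deleting the roots of a frame, or the four vertices of degree 3 of $Y$, leaves a disjoint union of paths.

Suppose $T$ tiles the plane. Take the word of Lemma~\ref{lem:honest} with $k=2q+1$, and insert $g$ empty entries between consecutive entries. This creates no fault. Let $G$ be the interrupted constellation with this word. Every cycle of $G$ contains the subpath between two nonempty entries, so $G$ has girth at least $g$. By Lemmas~\ref{lem:force} and~\ref{lem:sound}, $G$ has no induced minor in $\Fc_T$. By Lemma~\ref{lem:words}(1), it has a $K_{q,q}$ minor, so its treewidth is at least $q$.

Suppose $T$ does not tile the plane. By Lemma~\ref{lem:complete}, a graph with no induced minor in $\Fc_T$ has no induced interrupted constellation with $k_2$ hubs. If it also has no $K_{t,t}$ subgraph, Lemma~\ref{lem:force} bounds its pathwidth in terms of $t$ and $k_2$.
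\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
Graphs of girth at least five have no $K_{2,2}$ subgraph. So $\Cc(\Fc_T)$ has unbounded treewidth if $T$ tiles the plane, and bounded pathwidth otherwise. For classes of such graphs, bounded treewidth is equivalent to bounded clique-width~\cite{gw}, and to bounded tree-independence number by Ramsey's theorem. This proves (1).

If $T$ does not tile the plane, the class of graphs with no induced minor in $\Fc_T$ is clean. Indeed, by Ramsey's theorem, a large complete bipartite subgraph yields a large complete or complete bipartite induced subgraph. If $T$ tiles the plane, the class is not clean. It contains graphs of girth at least five and arbitrarily large treewidth, and excluding $Y$ excludes large subdivided walls and their line graphs. This proves (2).

Finally, let $S$ be defined by finitely many forbidden pathographs. For a given $k$, we can decide whether some member of $S$ has a $k\times k$ grid minor. To see this, note that $S$ is hereditary, so a smallest such member loses its grid minor when any vertex is deleted. The grid theorem~\cite{rs} then bounds its treewidth by a computable function of $k$, and Theorem~\ref{thm:courcelle} applies. The class $S$ has bounded treewidth if and only if the answer is negative for some $k$. Hence Problem~\ref{prob:tw} reduces to the halting problem, and Theorem~\ref{thm:gap} gives the opposite reduction. A computable bound on the maximum treewidth in $\Cc(\Fc)$ would let us decide (1) by testing a single $k$.
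\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nolist}]
Given such a sequence, Theorem~\ref{thm:gap} shows that $T$ tiles the plane if and only if, for some $i$, no member of $\Oc_i$ has an induced minor in $\Fc_T$. We could then enumerate the sets that tile the plane as well as those that do not, contrary to Berger's theorem.
\end{proof}

Our graphs of large treewidth contain large complete bipartite induced minors. So the proof does not settle whether bounded tree-independence number is decidable when only induced minors are forbidden, with no sparsity condition.

\section{The (theta, triangle)-free case}\label{sec:ttf}

We now turn to the positive result:

\paththm*

Throughout, $G$ is (theta, triangle)-free, $P$ is an induced path of $G$, and $w\ge 0$ is an upper bound on $\tw(G\setminus P)$. We number the vertices of $P$ as $1,\dots,n$ in order, and write $P[a,b]$ for its subpaths. We rely on the theorem of Chudnovsky, Hatzel, Korhonen, Trotignon, and Wiederrecht~\cite{chktw} that no (theta, triangle)-free graph has $K_{3,4}$ as an induced minor. Our use of crossing chords to bound treewidth is related to that in~\cite{himw}.

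\subsection{Attachments to a path}

\begin{lemma}\label{lem:hit}
For any three pairwise anticomplete subpaths of $P$, some set of at most $3(w+1)$ vertices of $G\setminus P$ meets every connected subset of $G\setminus P$ that is adjacent to all three.
\end{lemma}
\begin{proof}
Fix a tree decomposition of $G\setminus P$ of width at most $w$. The bags meeting a connected set form a subtree, and sets with disjoint subtrees are anticomplete. Since $G$ has no $K_{3,4}$ induced minor, no four of the sets in question have pairwise disjoint subtrees. For subtrees of a tree, the maximum number of disjoint members equals the minimum number of nodes meeting all members. So the union of three bags suffices.
\end{proof}

For $a<b$, an \textit{arch on $[a,b]$} is a path $Q$ of $G\setminus P$ such that $Q\cup P[a,b]$ induces a cycle and no internal vertex of $Q$ has a neighbor in $P$.

\begin{lemma}\label{lem:arch}
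Let $Q$ and $Q'$ be arches on $[a,b]$ and $[a',b']$, where $a<a'$ and $a'+2\le b<b'$. Then $Q\cup Q'$ is connected.
\end{lemma}
\begin{proof}
A vertex of $P$ outside $[a,b]$ has at most three possible neighbors on the cycle $Q\cup P[a,b]$, namely the ends of $Q$ and one of $a,b$. Two of these are adjacent, so it has at most two neighbors on the cycle. Exactly two would give a triangle or a theta, so it has at most one. The same holds for $Q'$.

Suppose $Q$ and $Q'$ are anticomplete. Let $a''$ be the first vertex of $P[a,a']$ adjacent to $Q'$. If $a''=a'$, put $u=a'$. Otherwise, by the previous paragraph, $a''\le a'-2$ and $a''$ has a unique neighbor $u$ in $Q'$. Symmetrically, let $b''$ be the last vertex of $P[b,b']$ adjacent to $Q$. If $b''=b$, put $v=b$. Otherwise $b''\ge b+2$, and $b''$ has a unique neighbor $v$ in $Q$.

In all cases $u$ and $v$ are nonadjacent. The graph induced by
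\[ Q\cup Q'\cup P[a,a'']\cup P[a',b]\cup P[b'',b'] \]
consists of three internally disjoint $u$-$v$ paths, one through each of the three displayed subpaths of $P$. So it is a theta, a contradiction.
\end{proof}

\subsection{Bounding the treewidth}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Put $s=15(w+1)+8$ and $N=7(s+1)(w+1)$. By the grid theorem, it suffices to show that $G$ has no $N\times N$ grid minor, so suppose it has one.

Split the grid into $7(s+1)$ strips of $w+1$ consecutive rows. Each strip has treewidth greater than $w$, so its branch sets contain a vertex of $P$; choose one for each strip. A set $S$ of at most $s$ vertices avoids some column and all but at most $s$ strips. So all but at most $s$ of the chosen vertices lie in one component of $G\setminus S$. Partition $P$ into consecutive subpaths $I_1,\dots,I_7$, each containing $s+1$ chosen vertices. Then:
\begin{equation}\tag{$**$}
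\text{if $|S|\le s$, some component of $G\setminus S$ meets all of $I_1,\dots,I_7$.}
\end{equation}

Let $X$ be the set given by Lemma~\ref{lem:hit} for $I_2,I_4,I_6$. By an \textit{interval} we mean a real interval $[e,e']$ with $e<e'$ in $\{\frac12,\frac32,\dots,n+\frac12\}$. Two intervals \textit{cross} if their interiors meet and neither contains the other. A \textit{chord} is an interval $[a+\frac12,b-\frac12]$ such that there is an arch on $[a,b]$ disjoint from $X$; fix one such arch for each chord. By Lemma~\ref{lem:arch}, the arches of two crossing chords have a connected union. An interval is \textit{free} if it crosses no chord.

\medskip
\noindent\textit{Claim. Some free interval contains one of $I_1,\dots,I_7$ and is disjoint from another.}
\medskip

The whole interval $[\frac12,n+\frac12]$ is free, so there is a minimal free interval $J$ containing some $I_j$. Suppose the claim fails. Then $J$ meets $I_1$ and $I_7$, so it contains $I_2,\dots,I_6$.

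Every half-integer in the interior of $J$ lies in the interior of a chord properly contained in $J$. Otherwise it would split $J$ into two free intervals, one of which contains $I_2$ or $I_6$. List the inclusion-maximal chords properly contained in $J$ from left to right. It follows that the first starts at the left end of $J$, the last finishes at the right end of $J$, and consecutive ones cross. Let $\Kc$ be the set of chords that can be reached from these by a sequence of crossings. The union $D$ of their arches is connected and disjoint from $X$.

Any two consecutive endpoints of chords of $\Kc$ bound a free interval. Indeed, suppose a chord $\gamma$ crosses such an interval. Then $\gamma\notin\Kc$, so $\gamma$ crosses no chord of $\Kc$. Also, $\Kc$ has an endpoint in the interior of $\gamma$ and an endpoint outside $\gamma$. A chord of $\Kc$ with an endpoint in the interior of $\gamma$ must be contained in $\gamma$, and then every chord crossing it also has an endpoint in the interior of $\gamma$. So all chords of $\Kc$ are contained in $\gamma$, a contradiction.

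The endpoints of chords of $\Kc$ thus cut $J$ into smaller free intervals. By minimality, none of these contains any $I_j$. So each of $I_2,I_4,I_6$ has such an endpoint between two of its vertices, and is therefore adjacent to $D$. This contradicts the choice of $X$ and proves the claim.

\medskip
Let $[e,e']$ be an interval as in the claim. Let $E$ and $E'$ be the sets of vertices of $P$ whose numbers are within $\frac12$ of $e$ and of $e'$, respectively. Let $Z$ be the set of at most eight vertices of $P$ whose numbers are within $\frac32$ of $e$ or $e'$. Then $P\setminus Z$ consists of a path $P_0$ inside $[e,e']$ and paths $P_1,P_2$ on its two sides, any of which may be empty. Apply Lemma~\ref{lem:hit} to each of the at most four triples of nonempty paths formed by $P_0$, one of $P_1,P_2$, and one of $E,E'$. Let $S$ be the union of the resulting sets with $X$ and $Z$, so that $|S|\le s$.

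By ($**$), there is a path in $G\setminus S$ from $P_0$ to $P_1\cup P_2$. The interior $D'$ of a shortest one is a nonempty connected subset of $G\setminus P$. Let $Q$ be a shortest path in $D'$ with neighbors on $P$ both inside and outside $[e,e']$. No internal vertex of $Q$ has a neighbor in $P$. Moreover, if $Q$ has two distinct ends, one has neighbors on $P$ only inside $[e,e']$ and the other only outside. Choose consecutive neighbors $a<b$ of $Q$ on $P$ with exactly one of them inside $[e,e']$. Then $Q$ is an arch on $[a,b]$ disjoint from $X$.

If neither $a$ nor $b$ were in $E\cup E'$, then $[a+\frac12,b-\frac12]$ would be a chord crossing $[e,e']$. So $D'$ is adjacent to $E$ or $E'$, as well as to $P_0$ and to $P_1$ or $P_2$. This contradicts the choice of $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ttf}]
Suppose a (theta, triangle)-free graph $G$ is covered by induced paths $P_1,\dots,P_k$, and let $G_i$ be the subgraph induced by the first $i$ of them. Since $G_i\setminus P_i$ is an induced subgraph of $G_{i-1}$, Theorem~\ref{thm:path} gives $\tw(G_i)\le f(\tw(G_{i-1}))$ for $i\ge 2$. So $\tw(G)$ is bounded by a computable function of $k$.

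In a model of $H$ with as few vertices as possible, the branch set of $v$ is covered by at most $\max(1,\deg v)$ induced paths. So if some (theta, triangle)-free graph has $H$ as an induced minor, then one of computably bounded treewidth does. Likewise, if $S\not\subseteq S'$, then $S$ contains a realization of one of the pathographs forbidden in $S'$, and this realization has computably bounded treewidth. All the properties involved are monadic second-order, so Theorem~\ref{thm:courcelle} decides both questions.
\end{proof}

\end{document}
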